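# Ehrhart Polynomials of Rational Polygons via Equations Lifted from $\mathrm{SL}_2(\mathbb Z)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study rational polygons whose lattice point counting function is a polynomial, by lifting the matrix equation that closes up a polygon from $\mathrm{SL}_2(\mathbb Z)$ to the universal cover of $\mathrm{SL}_2(\mathbb R)$. We determine all polynomials that occur. Such a polygon with one interior lattice point has at most nine boundary lattice points, while with two or more interior lattice points any positive number of boundary lattice points is possible. As an application of a twisted winding number, we disprove the conjecture of Haase and McAllister that period collapse is always explained by a unimodular dissection into lattice simplices.

## 1 Introduction

The number $L_P(t)$ of lattice points in the $t$-th dilate of a rational polygon $P$ is a quasi-polynomial in $t$. It is a polynomial when the vertices of $P$ are lattice points, but it can also be one when they are not [15]. Polygons with polynomial $L_P$ are called *pseudo-integral*. They arise, for instance, from toric degenerations of del Pezzo surfaces [10]. If such a polygon has $i$ interior and $b$ boundary lattice points, then
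$$L_P(t)=\Big(i+\frac b2-1\Big)t^2+\frac b2\,t+1. \tag{1.1}$$

For lattice polygons the possible pairs $(i,b)$ were found by Scott [20]: if $i\ge1$, then $b\le 2i+6$ or $(i,b)=(1,9)$. McAllister and Moriarity [13] showed that new pairs occur for pseudo-integral polygons and raised the problem of determining them. Bohnert [4] treated denominator two. To our knowledge the strongest results are those of McAllister and Williams [14], who realized all positive pairs with $b\le 5i+4$ and proved that $b\le9$ for *triangles* with $i=1$.

Our method comes from the work of Kane, Palmer and Pelayo [9] on toric and semitoric fans, which builds on Poonen and Rodriguez-Villegas [17]. There a fan is written as a word in the generators of $\mathrm{SL}_2(\mathbb Z)$, the word is lifted to the universal cover, and a homomorphism measuring winding is applied to it. We do this for the singular fan of a rational polygon. The result is the number $12$ together with a correction for each end of each edge, and polynomiality of $L_P$ forces the corrections to cancel in pairs.

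The paper has two main results. The first solves the classification problem.

**Theorem 1.1.** *The polynomials that are Ehrhart functions of convex rational polygons are exactly the polynomials* (1.1) *with*
$$i=0,\ b\ge3;\qquad\text{or}\qquad i=1,\ 1\le b\le 9;\qquad\text{or}\qquad i\ge2,\ b\ge1 .$$

Thus no inequality of Scott type holds for $i\ge2$. For example, $(i,b)=(2,38)$ occurs.

The second result concerns the reason for period collapse. Haase and McAllister [8] conjectured that a rational polytope with polynomial Ehrhart function can be cut into finitely many pieces, which affine unimodular maps reassemble into a union of lattice simplices.

**Theorem 1.2.** *The conjecture of Haase and McAllister is false in dimension two.*

A detailed version is Theorem 2.5. The closest earlier result is that of Turner and Wu [21], who found two triangles with the same Ehrhart quasi-polynomial that are not equidecomposable using rational pieces. Their counting function is not a polynomial. Our invariant is built from modular symbols [12, 11], and it also obstructs dissections with irrational pieces. For earlier work on unimodular dissections of polygons see also Greenberg [7].

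Applying Theorem 1.1 to anticanonical polygons gives the following.

**Corollary 1.3.** *If $X$ is a toric log del Pezzo surface and $h^0(X,-tK_X)$ is a polynomial in $t\ge 0$, then $K_X^2\le9$.*

Section 2 contains the definitions and the results we quote. In Section 3 we construct two functions on the lifted group. Section 4 proves the bound for $i=1$, and Section 5 constructs the polygons in Theorem 1.1. Section 6 proves Theorem 1.2.

## 2 Polygons, dissections, and winding numbers

### 2.1 Pseudo-integral polygons

Polygons are compact and convex, with nonempty interior. The *lattice length* of a segment $\lambda u$, with $u\in\mathbb Z^2$ primitive, is $|\lambda|$. For rational $P$ we use the standard facts [3] that the quasi-polynomial $L_P(t)=\#(tP\cap\mathbb Z^2)$ has leading coefficient $\operatorname{area}(P)$, that $L_P(0)=1$, and that $L_P(-t)$ counts the interior lattice points of $tP$. The next lemma is known; see [13, 14].

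**Lemma 2.1.** *Let $P$ be pseudo-integral. Then* (1.1) *holds and $\partial(tP)$ has $bt$ lattice points. The line of every edge contains a lattice point, and $b$ is the sum of the lattice lengths of the edges. In particular $b\ge1$, and $b\ge3$ if $i=0$.*

*Proof.* The first two assertions follow from the values at $t=0,\pm1$ and from $L_P(t)-L_P(-t)=bt$. An edge $e$ of lattice length $\lambda_e$ contributes $t\lambda_e+O(1)$ lattice points to $\partial(tP)$ if the line of $te$ contains a lattice point, and none otherwise. Let $d$ be a common denominator of the vertices. Large $t\equiv0\pmod d$ give $b=\sum\lambda_e$. Large $t\equiv1\pmod d$ give the same equation with the sum restricted to edges whose line contains a lattice point. Hence every edge is of this kind. The last assertion follows because the perimeter and the area are positive. ∎

**Definition 2.2.** A rational polygon is *dual-integral* if the origin is an interior point and every edge has lattice distance one from the origin.

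A pseudo-integral polygon with $i=1$ is dual-integral once its interior lattice point is moved to the origin. Indeed, the distances $\delta_e$ are positive integers, and $\sum\delta_e\lambda_e=2\operatorname{area}(P)=b=\sum\lambda_e$. Conversely, in a dual-integral polygon every nonzero lattice point lies on $\partial(tP)$ for exactly one integer $t\ge1$.

### 2.2 Dissections

Let $\Gamma=\mathrm{GL}_2(\mathbb Z)\ltimes\mathbb Z^2$.

**Definition 2.3.** Sets $P,Q\subset\mathbb R^2$ are *equidecomposable* if $P=\bigsqcup_{j=1}^r\Delta_j$ and $Q=\bigsqcup_{j=1}^r g_j\Delta_j$ for some relatively open simplices $\Delta_j$ and some $g_j\in\Gamma$.

**Conjecture 2.4** (Haase–McAllister [8], planar case). A pseudo-integral polygon is equidecomposable with a disjoint union of relatively open lattice simplices.

**Theorem 2.5.** *There is a pseudo-integral polygon with vertices in $\frac1{11}\mathbb Z^2$ that is not equidecomposable with any finite disjoint union of relatively open lattice simplices. The pieces may have arbitrary real vertices.*

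### 2.3 Algebraic tools: the winding number

Put
$$S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad T=\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
By [9, Section 3] and [17], the preimage of $\mathrm{SL}_2(\mathbb Z)$ in the universal cover of $\mathrm{SL}_2(\mathbb R)$ is
$$G=\langle S,T\mid STS=T^{-1}ST^{-1}\rangle .$$
Here $S$ is lifted by the rotation through $\pi/2$ and $T$ by the straight path of shears. The kernel of $G\to\mathrm{SL}_2(\mathbb Z)$ is generated by $S^4$. There is a homomorphism $w\colon G\to\mathbb Z$ with $w(S)=3$ and $w(T)=-1$, so that $w(S^4)=12$.

For $g\in G$, let $\operatorname{ang}(g)\in\mathbb R$ be the angle through which $g$ turns the vector $(1,0)$. If $0<\operatorname{ang}(g')<\pi$, then $0<\operatorname{ang}(gg')-\operatorname{ang}(g)<\pi$ for all $g$.

We also use three classical results.

* **(Okada [16].)** For $q\ge3$, the numbers $\cot(\pi a/q)$ with $0<a<q/2$ and $\gcd(a,q)=1$ are linearly independent over $\mathbb Q$.
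* **(See [18].)** A lattice polygon with no interior lattice point and more than six lattice points lies between two adjacent parallel lattice lines.
* **(Brion [5].)** The lattice point generating function of a rational polygon is the sum of the rational generating functions of its tangent cones at the vertices.

## 3 Algebraic set-up: two functions on the lifted group

Let $M=\left(\begin{smallmatrix}\alpha&*\\h&\delta\end{smallmatrix}\right)\in\mathrm{SL}_2(\mathbb Z)$ with $h>0$. We write $\widetilde M\in G$ for its lift with $0<\operatorname{ang}(\widetilde M)<\pi$.

**Lemma 3.1.** *The formula*
$$\vartheta(\delta/h)=w(\widetilde M)+\frac{\alpha+\delta}{h}-3$$
*defines an odd function $\vartheta\colon\mathbb Q/\mathbb Z\to\mathbb Q$.*

*Proof.* The matrices with given $h$ and given $\delta \bmod h$ form one double coset $\langle T\rangle M\langle T\rangle$. Multiplying $M$ by $T$ on either side multiplies $\widetilde M$ by $T$. This lowers $w$ by $1$ and raises $(\alpha+\delta)/h$ by $1$, so $\vartheta$ is well defined.

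Conjugation by $\operatorname{diag}(1,-1)$ induces the automorphism $\iota$ of $G$ that inverts $S$ and $T$. It changes the signs of $w$ and $\operatorname{ang}$. Hence $S^2\iota(\widetilde M)$ is the chosen lift of $\left(\begin{smallmatrix}-\alpha&*\\h&-\delta\end{smallmatrix}\right)$, and its value under $w$ is $6-w(\widetilde M)$. This gives $\vartheta(-\delta/h)=-\vartheta(\delta/h)$. ∎

The function $\vartheta$ is twelve times the Dedekind sum [19], but we need only Lemma 3.1.

The second function is a twisted version of $w$. Define $\chi\colon\mathbb P^1(\mathbb F_{11})\to\mathbb Z$ by
$$\chi(3)=\chi(4)=1,\qquad\chi(-3)=\chi(-4)=-1,$$
and $\chi=0$ elsewhere. For $(\alpha,\beta)\in\mathbb F_{11}^2$ put $[\alpha,\beta]=\chi(\beta/\alpha)$, with $[0,0]=0$. This is a Manin symbol of level $11$ [12].

**Lemma 3.2.** *We have*
$$[\alpha,\beta]=[\beta,\alpha],\qquad[\beta,-\alpha]=-[\alpha,\beta],\qquad[\alpha,\beta]=[\alpha-\beta,\beta]+[\alpha,\beta-\alpha].$$
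*There is a function $w_{11}\colon G\times\mathbb F_{11}^2\to\mathbb Z$ such that*
$$w_{11}(gg',z)=w_{11}(g,z)+w_{11}(g',g^{-1}z),\qquad w_{11}(T,z)=0,\qquad w_{11}(S,(\alpha,\beta))=[\alpha,\beta].$$

*Proof.* The first two identities hold because $\chi$ is odd and $3\cdot4=1$ in $\mathbb F_{11}$. The third is immediate for $\alpha=0$. For $\alpha\neq0$ it reads $\chi(r)=\chi(r/(1-r))+\chi(r-1)$. This is checked from the values of $r/(1-r)$ at $r=0,1,\dots,10$, which are
$$0,\ \infty,\ 9,\ 4,\ 6,\ 7,\ 1,\ 8,\ 2,\ 3,\ 5 .$$

The stated rules define $w_{11}$ on the free group on $S$ and $T$. At $z=(\alpha,\beta)$, its value on $STS$ is $[\alpha,\beta]+[\alpha+\beta,-\alpha]$, and its value on $T^{-1}ST^{-1}$ is $[\alpha+\beta,\beta]$. These agree by the third identity, so $w_{11}$ descends to $G$. ∎

## 4 Polygons with one interior lattice point

### 4.1 The lifted equation

Let $P$ be dual-integral, with vertices $v_j$ in counterclockwise order. The edge from $v_j$ to $v_{j+1}$ has primitive direction $u_j$ and lattice length $\lambda_j$, and $\det(v,u_j)=1$ for all $v$ on it.

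Let $h_j$ be the denominator of $v_j$ and put $m_j=h_jv_j$. Since $\det(m_j,u_j)=h_j$ and $h_j$ is minimal, $m_j$ is primitive. Since $\det(m_j,u_j-u_{j-1})=0$, convexity gives
$$u_j=u_{j-1}-\ell_jm_j,\qquad \ell_j\in\mathbb Z_{>0}. \tag{4.1}$$
We call $\ell_j$ the *weight* of $v_j$.

Choose a lattice point $z_j$ on the line of the $j$-th edge, and write
$$v_j=z_j+x_j^-u_j,\qquad v_{j+1}=z_j+x_j^+u_j .$$
The *residues* of the two ends of this edge are $x_j^-$ and $-x_j^+$, taken in $\mathbb Q/\mathbb Z$. Their sum is $-\lambda_j$ modulo $1$.

Consider the matrices $U_j=(u_j\mid-z_j)$ and $V_j=(m_j\mid m_j^*)$ in $\mathrm{SL}_2(\mathbb Z)$, for any choice of $m_j^*$. For some integer $\alpha_j$ we have
$$M_j=V_j^{-1}U_{j-1}=\begin{pmatrix}\alpha_j&*\\h_j&h_jx_{j-1}^+\end{pmatrix},\qquad
M_j'=V_j^{-1}U_j=\begin{pmatrix}\alpha_j-\ell_j&*\\h_j&h_jx_j^-\end{pmatrix}. \tag{4.2}$$
Both determinants are $1$. Hence the two residues at $v_j$ are $r/h_j$ and $r'/h_j$, where $r$ and $r'$ are units modulo $h_j$ and
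$$r^{-1}+r'^{-1}\equiv-\ell_j\pmod{h_j}. \tag{4.3}$$

**Proposition 4.1.** *For a dual-integral polygon,*
$$\sum_j\lambda_j+\sum_j\frac{\ell_j}{h_j}+\sum_{\text{ends}}\vartheta(\text{residue})=12 .$$

*Proof.* The element $\widetilde M_j^{-1}\widetilde M_j'$ lifts $U_{j-1}^{-1}U_j$. Start from a lift of $U_0$ and multiply by these elements in turn. By Section 2.3, each step changes $\operatorname{ang}$ by an amount in $(-\pi,\pi)$. This amount must therefore be the exterior angle of $P$ at $v_j$. The exterior angles add up to $2\pi$, so
$$\prod_j\widetilde M_j^{-1}\widetilde M_j'=S^4\quad\text{in }G .$$
Now apply $w$. By Lemma 3.1 and (4.2), the $j$-th factor contributes
$$\vartheta(x_j^-)+\vartheta(-x_{j-1}^+)+\ell_j/h_j+x_{j-1}^+-x_j^- .$$
Summing over $j$ proves the formula. ∎

This is a form of Noether's formula for toric surfaces; compare [2]. Cancellation among the corrections was studied in the language of singularities by Wormleighton [22]. The next statement describes it completely.

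**Proposition 4.2.** *A dual-integral polygon is pseudo-integral if and only if the ends of its edges can be matched in pairs with opposite residues. In that case, for each denominator $h$ that occurs, the weights of the vertices of denominator $h$ add up to $\kappa_hh$ for a positive integer $\kappa_h$, and*
$$b=12-\sum_h\kappa_h . \tag{4.4}$$

*Proof.* Let $((x))$ be the odd sawtooth function, and let $\lambda=\sum\lambda_j$. Counting on half-open edges gives
$$\#(\partial(tP)\cap\mathbb Z^2)=\sum_j\big(\lceil tx_j^+\rceil-\lceil tx_j^-\rceil\big)=\lambda t+\sum_{\xi}((t\xi)),$$
where $\xi$ runs over the residues of all ends. The corrections at integer arguments cancel, since each vertex occurs once with each sign.

If a matching exists, the last sum vanishes, and $L_P(t)=1+\lambda t(t+1)/2$.

Conversely, suppose $P$ is pseudo-integral. By Lemma 2.1 the last sum vanishes for all $t$. Remove pairs of opposite residues as long as possible. This removes all residues of denominator $1$ or $2$, because each vertex has two ends. Suppose some residues remain, and let $q\ge3$ be their largest denominator. The Fourier coefficient of $t\mapsto((t\xi))$ at frequency $1/q$ is zero if $\xi$ has smaller denominator. For $\xi=a/q$ it is $\frac{\sqrt{-1}}{2q}\cot(\pi\bar a/q)$, where $a\bar a\equiv1\pmod q$. We obtain a nontrivial relation that contradicts Okada's theorem. So a matching exists.

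Summing (4.3) over the vertices of denominator $h$ shows that their total weight is divisible by $h$. Since $\vartheta$ is odd, Proposition 4.1 gives (4.4). ∎

In particular a lattice polygon with $i=1$ has $b\le9$, since it has at least three vertices. For rational polygons, (4.4) gives only $b\le11$, and more work is needed.

### 4.2 The bound

**Theorem 4.3.** *A pseudo-integral polygon with $i=1$ has $b\le9$.*

Suppose this is false. Choose a dual-integral counterexample $P$ whose largest vertex denominator is as small as possible. We first put $P$ in a standard position.

The convex hull of $P\cap\mathbb Z^2$ has no interior lattice point, since otherwise it would be a lattice polygon with $i=1$ and $b\ge10$. Hence all lattice points of $P$ lie on two adjacent lattice lines, which we may take to be $y=0$ and $y=-1$. The first line contains at most three of them. The second therefore contains at least eight, all on $\partial P$. So $P$ has an edge on $y=-1$, which we call the *base*.

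Call a vertex $v=(x_v,y_v)$ *upper* if $y_v>0$ and *lower* if $y_v<0$. Write $h_v$ and $\ell_v$ for its denominator and weight, and put $n_v=h_v|y_v|\in\mathbb Z$. For an edge with primitive direction $(s,r)$, put $\rho=|r|$. The following facts are immediate from the definitions and (4.1).

* **(a)** An edge of length $\lambda$ has vertical extent $\rho\lambda$. If $\rho\ne0$, its line meets the $x$-axis at distance $1/\rho$ from the origin.
* **(b)** Going up either side from the base, $\rho$ starts at $0$ and increases by $\ell_vn_v$ at each lower vertex. It does not change at a vertex on the $x$-axis.
* **(c)** If both endpoints of an edge have denominator $h$, its length lies in $\frac1h\mathbb Z$. If they have denominators $h$ and $h'$, its length is at least $1/(hh')$.

Let $R$ and $R'$ be the values of $\rho$ at which the right and left sides reach the $x$-axis. After a reflection, $R\le R'$. By (4.1),
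$$\sum_{v\text{ lower}}\ell_vn_v=R+R'=\sum_{v\text{ upper}}\ell_vn_v. \tag{4.5}$$

The horizontal width $W(y)$ of $P$ is concave, with $W(0)=1/R+1/R'\le2$ and $W(-1)\ge7$. So for $y>0$ it decreases at rate at least $5$. Let $y_0$ be the maximum of $y$ on $P$. If $R\ge2$, all boundary lattice points lie on the base, so $W(-1)\ge9$ and the rate is at least $8$. Therefore
$$y_0\le\frac2{5R},\qquad\text{and}\qquad y_0\le\frac1{4R}\ \text{ if }R\ge2 . \tag{4.6}$$
In particular $P$ has no horizontal top edge.

The right end of the base has denominator $p\le R$, by (b). Every upper vertex has denominator at least $1/y_0>R$. By (4.4), exactly two denominators $p<q$ occur, and $\kappa_p=\kappa_q=1$. We speak of *$p$-vertices* and *$q$-vertices*. Their weights add up to $p$ and $q$ respectively, and all upper vertices are $q$-vertices.

**Lemma 4.4.** *No $q$-vertex lies on the $x$-axis, and there is only one upper vertex.*

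*Proof.* At a $q$-vertex on the $x$-axis we have $\rho=q$, by (a). The next edge upward ends at a $q$-vertex, so it has vertical extent at least $1>y_0$. This is impossible. It now follows from (4.5) that $q\le2(R+R')$.

Suppose the upper vertices are $v_1,\dots,v_k$ with $k\ge2$, and let $u_0,\dots,u_k$ be the adjacent edge directions. Then $\det(u_0,u_k)$ equals $RR'$ times the rate of decrease of $W$ just above $0$. So $\det(u_0,u_k)\ge5RR'$. In particular $D_j=\det(u_0,u_j)>0$ for $1\le j\le k$.

Put $E_j=\det(m_j,u_0)$. From (4.1) and $m_{j+1}=m_j+q\lambda_ju_j$ we get
$$E_1=q,\qquad D_j=D_{j-1}+\ell_jE_j,\qquad E_{j+1}=E_j-q\lambda_jD_j\le E_j-D_j .$$
Hence $D_1\ge q$ and $E_2\le q-D_1\le0$. It follows that $D_2\le D_1+E_2\le q$, and that $D_j$ decreases from then on. Thus $5RR'\le q\le2(R+R')$, which is false. ∎

Call the upper vertex $A$ the *apex*, and put $n=n_A$. Then $y_0=n/q$ and $\ell_An=R+R'$.

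**Lemma 4.5.** *There is a lower $q$-vertex.*

*Proof.* Otherwise $\ell_A=q$, and we apply a mutation in the sense of [1]. Put $m=qA$. Consider the map that equals $z\mapsto z+\det(m,z)m$ where $\det(m,z)\ge0$, and is the identity elsewhere. It commutes with dilations and permutes $\mathbb Z^2$, so it preserves $L_P$.

By (4.1) this map straightens the corner at $A$. At the opposite boundary point $-m/h^*$ it increases the weight by $h^*$, where a point that is not a vertex has weight $0$. So the image is convex. It is a counterexample whose denominators are $p$ and $h^*$.

Let $\|\cdot\|$ be the gauge function of $P$, so that $h^*=\|-m\|$. By (4.1) we have $-qm=\sum\ell_jm_j$, summed over the $p$-vertices. Therefore $qh^*\le\sum\ell_j\|m_j\|=p^2$, and $h^*<q$. This contradicts the choice of $P$. ∎

**Lemma 4.6.** *Suppose a lower $q$-vertex $v$ is followed, going up its side, by another $q$-vertex. Then that vertex is $A$, and $v$ is not an end of the base. The edge $vA$ has $\rho\le n+n_v$, and $n\ge p+\ell_v-1$.*

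*Proof.* The edge has $\rho\ge n_v$, so by (c) its vertical extent is at least $\rho/q\ge|y_v|$. By Lemma 4.4 it ends at $A$, and then $\rho\le n+n_v$.

If $v$ were an end of the base, then $\rho=\ell_vq$ and the extent would be an integer. But it equals $1+y_0$. So $v$ is not an end of the base, and $\rho\ge p+\ell_vn_v$. This gives the last inequality. ∎

By Lemma 4.6, either the left end of the base or the next vertex above it is a $p$-vertex. So there are at least two $p$-vertices. Weights at denominator $2$ are even by (4.3), and hence $p\ge3$. Now (4.6) gives
$$y_0\le\frac1{4p}\le\frac1{12},\qquad q\ge4nR\ge4np. \tag{4.7}$$

*Proof of Theorem 4.3.* Fix a matching as in Proposition 4.2. Join edges to one another along matched ends at $q$-vertices. This produces closed cycles and open *chains*. If there are $N_p$ vertices of denominator $p$, there are $N_p$ chains.

The two free ends of a chain have residues of denominator $p$, and its other residues cancel. So its total length is a positive multiple of $1/p$. At most one chain contains the base. Hence the total length $\sigma$ of the edges other than the base satisfies
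$$\sigma\ge(N_p-1)/p. \tag{4.8}$$
On the other hand, the length of each side is $\int_{-1}^{y_0}dy/\rho$. Along a side, $\rho$ is at least its first value $\ell_vh_v$, where $v$ is the end of the base. We distinguish three cases.

**Case 1.** *Both ends of the base are $p$-vertices, and some $p$-vertex $z$ lies above a lower $q$-vertex $v$ on the same side.*

Here $N_p\ge3$, so $\sigma\ge2/p$. Also $\sigma\le2(1+y_0)/p<3/p$, so $N_p=3$. Both ends of the base have weight $1$, since otherwise $\sigma\le\frac32(1+y_0)/p<2/p$. Hence $\ell_z=p-2$.

Above $v$ we have $\rho>p$, so by (a) the vertex $z$ is not on the $x$-axis. Thus $y_z\le-1/p$ and $n_v>q/p\ge4$. Above $z$ we therefore have $\rho\ge p+n_v+(p-2)\ge2p$. Estimating the two sides and using (4.7),
$$\sigma\le\frac{1-1/p}{p}+\frac{1/p+y_0}{2p}+\frac{1+y_0}{p}\le\frac2p-\frac1{2p^2}+\frac3{8p^2}<\frac2p .$$
This is a contradiction.

**Case 2.** *Both ends of the base are $p$-vertices, and no $p$-vertex lies above a lower $q$-vertex on the same side.*

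By Lemma 4.6, every lower $q$-vertex $v$ is adjacent to $A$ and has $\ell_v\le n-2$. There are at most two such vertices. By Lemma 4.5 there is at least one, so $n\ge p\ge3$.

A side containing such a vertex reaches the $x$-axis with $\rho\le n+n_v<n+q$. A side containing none reaches it with $\rho\le p^2<q$. So $\ell_A=(R+R')/n<2+2q/3$. Adding the weights of the $q$-vertices gives
$$q<2+\frac{2q}3+2(n-2).$$
Hence $q<6n$, which contradicts (4.7).

**Case 3.** *The left end $v'$ of the base is a $q$-vertex.*

The next vertex $z$ on the left is a $p$-vertex. Let $\ell$ be the weight of the right end of the base. Then
$$\sigma\le\frac{13}{12}\Big(\frac1{\ell p}+\frac1{4p}\Big)<\frac2p .$$
With (4.8) this forces $N_p=2$ and $\ell=1$, so $\ell_z=p-1$.

Some chain avoids the base, and its length must be exactly $1/p$. The left side has length at most $(1+y_0)/q<1/p$, so this chain contains an edge of the right side. The right side therefore cannot be a single edge, which would have length $(1+y_0)/p$. By Lemmas 4.4 and 4.6 it contains exactly one further vertex $v$. This is a lower $q$-vertex, and
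$$n\ge p,\qquad R=p+\ell_vn_v\ge p+\ell_v .$$

The edge $v'z$ has $\rho=\ell_{v'}q$, so by (c) its vertical extent is at least $\ell_{v'}/p$. Hence $\ell_{v'}\le p-n_z$. Also $n_z\ge1$, because $\rho>p$ there.

Above $z$ we have $\rho\ge q$, so an edge there joining two $q$-vertices would have extent at least $1$. The available extent is at most $1-1/p+y_0<1$. Thus $z$ is adjacent to $A$, and
$$R'=\ell_{v'}q+(p-1)n_z\le(p-1)(q+1).$$
Adding the weights of the $q$-vertices gives
$$q=\ell_A+\ell_{v'}+\ell_v\le\frac{R+(p-1)(q+1)}p+(p-1)+\ell_v .$$
It follows that $q/p<R/p+p+\ell_v\le R/p+R$, that is, $q<(p+1)R$. But $q\ge4nR\ge4pR$ by (4.7). This contradiction completes the proof. ∎

## 5 Polygons with several interior lattice points

We start from triangles attached to Markov triples, whose period collapse is known [10, 6]. We then add two bends whose periodic contributions cancel.

The equation $\mu^2+\nu^2+1=3\mu\nu$ has infinitely many positive integer solutions, generated from $(1,1)$ by $(\mu,\nu)\mapsto(\nu,3\nu-\mu)$. Take one with $q=\mu^2+\nu^2>8$, and let
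$$\Delta=\Big\{(x,y):\ y\ge-1,\ \ -\frac{1-qy}{\nu^2}\le x\le\frac{1-qy}{\mu^2}\Big\}.$$

**Lemma 5.1.** $L_\Delta(t)=1+9t(t+1)/2$.

*Proof.* The equation shows that $\mu$ and $\nu$ are coprime and prime to $3$. So $\Delta$ is dual-integral, and its vertices
$$(3\nu/\mu,-1),\qquad(-3\mu/\nu,-1),\qquad(0,1/q)$$
have denominators $\mu$, $\nu$ and $q$. By (4.1) the weights are also $\mu$, $\nu$ and $q$. By (4.3), the two residues at each vertex are opposite. Proposition 4.2 shows that $\Delta$ is pseudo-integral with $b=12-3=9$. ∎

**Proposition 5.2.** *Let $k\ge0$ and $0\le j\le kq+8$ be integers, and put*
$$\varphi(y)=k\min(q,\,1-qy)+j\min(0,y).$$
*Then*
$$P=\Big\{(x,y):\ -1\le y\le\frac1q,\ \ -\frac{1-qy}{\nu^2}\le x\le\frac{1-qy}{\mu^2}+\varphi(y)\Big\}$$
*is a pseudo-integral polygon with $i=k+1$ and $b=9+kq-j$.*

*Proof.* The function $\varphi$ is concave and vanishes at $1/q$. The width at $y=-1$ is $9q/(q+1)+kq-j$, which is positive. So $P$ is a convex rational polygon.

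For integers $t\ge1$ and $y$, the number $t\varphi(y/t)=k\min(qt,t-qy)+j\min(0,y)$ is an integer. It is therefore exactly the difference between the numbers of lattice points of $tP$ and $t\Delta$ in row $y$. Put $s=\lfloor t/q\rfloor$. Then
$$\sum_{y=-t}^{s}\min(qt,t-qy)=(s+1)qt+\sum_{y=s-t+1}^s(t-qy)=t^2+q\,\frac{t(t+1)}2 ,$$
and $s$ has dropped out. Hence
$$L_P(t)=kt^2+(9+kq-j)\frac{t(t+1)}2+1 .$$
Comparison with (1.1) gives $i$ and $b$. ∎

**Example 5.3.** Take $(\mu,\nu)=(2,5)$, $k=1$ and $j=0$. Then $q=29$ and $(i,b)=(2,38)$. The row $y=-1$ runs from $x=-6/5$ to $x=73/2$, and the row $y=0$ runs from $x=-1/25$ to $x=5/4$.

*Proof of Theorem 1.1.* Necessity is Lemma 2.1 together with Theorem 4.3. For $i=0$, take the triangle with vertices $(0,0)$, $(b-2,0)$ and $(0,1)$. For $i=k+1\ge1$, Proposition 5.2 gives every $b$ with $1\le b\le9+kq$, and $q$ can be arbitrarily large. ∎

Corollary 1.3 follows because the polygon of $-K_X$ is dual-integral and $K_X^2$ is twice its area.

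## 6 Application to scissors congruence

### 6.1 An invariant of dissections

Let $\mathcal X=\frac1{11}\mathbb Z^2$. Consider a sector at $x\in\mathcal X$ running counterclockwise from a primitive direction $f$ to a primitive direction $f'$. Choose $F,F'\in\mathrm{SL}_2(\mathbb Z)$ with first columns $f,f'$. Let $g\in G$ be the lift of $F^{-1}F'$ along which $Fg(1,0)$ sweeps the sector. The *value* of the sector is
$$w_{11}\big(g,F^{-1}(11x)\big).$$

By Lemma 3.2 this does not depend on $F$ or $F'$, and it is additive under subdivision. If $(f,f')$ is a positive basis and $11x=\alpha f+\beta f'$, the value is $[\alpha,\beta]$. Every rational sector is a union of sectors of this kind. So Lemma 3.2 shows that the value is $\Gamma$-invariant and vanishes on half-planes.

For lines $\theta,\theta'$ of rational slope through $x$, let $c_x(\theta,\theta')$ be the value of any sector running from a ray of $\theta$ to a ray of $\theta'$. Then
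$$c_x(\theta,\theta')+c_x(\theta',\theta'')=c_x(\theta,\theta''),\qquad c_{\gamma x}(\gamma\theta,\gamma\theta')=\det(\gamma)\,c_x(\theta,\theta')\quad(\gamma\in\Gamma).$$

**Proposition 6.1.** *There is a $\Gamma$-invariant integer $I(P)$, defined for all polygons with real vertices, that is additive under dissections into polygons. For rational $P$, it is the sum of the values of the interior sectors at the vertices that lie in $\mathcal X$. It vanishes on lattice polygons.*

*Proof.* For $x\in\mathcal X$ and $y\ne x$ in $\mathbb R^2$, choose a line $\theta(x,y)$ of rational slope through $x$. If the line $xy$ has rational slope, take that line. The remaining choices can be made $\Gamma$-equivariantly, because a pair $(x,y)$ with irrational slope has trivial stabilizer.

Fix also a line $\theta_x$ of rational slope through each $x\in\mathcal X$. Put $\Theta_x(y)=c_x(\theta_x,\theta(x,y))$ for $y\ne x$, and $\Theta_x(x)=0$. For an oriented segment define
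$$I[y,y']=\sum_{x\in\mathcal X\text{ on the line }yy'}\big(\Theta_x(y)-\Theta_x(y')\big).$$
This sum is finite. If the slope is rational, only $x=y$ and $x=y'$ can contribute. If it is irrational, the line contains at most one point of $\mathcal X$. The sum is additive under subdivision of the segment and changes sign under reversal.

Let $I(P)$ be the sum over the counterclockwise edges of $P$. It is then additive under dissections.

Changing $\theta_x$ adds a constant to all $\Theta_x(y)$ with $y\ne x$. This does not change $I(P)$, since as many edges start at $x$ as end there. We may therefore compute $I(\gamma P)$ using the lines $\gamma\theta_x$. The factor $\det\gamma$ is then cancelled by the change of orientation of the boundary, so $I(\gamma P)=I(P)$.

For rational $P$, a vertex $x\in\mathcal X$ contributes $c_x(\text{outgoing line},\text{incoming line})$, which is the value of the interior sector. At a lattice point this is a sum of terms $[0,0]=0$. ∎

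### 6.2 The counterexample

For $a\in\{1,3\}$ and $k\in\{1,\dots,10\}$, consider the lattice and corner
$$\Lambda_a=\{(X,Y)\in\mathbb Z^2:\ X+aY\equiv0\bmod 11\},\qquad C_{a,k}=\{X\ge k,\ Y\ge0\}.$$
Identify $\Lambda_a$ with the standard lattice by a positive basis. Then the vertex of $C_{a,k}$ lies in $\mathcal X$, and both boundary rays contain lattice points. Form a list of $60$ corners, consisting of five copies of each $C_{3,k}$ and one copy of each $C_{1,k}$.

**Lemma 6.2.** *There is a polygon $P$ whose non-lattice corners are unimodular images of the $60$ listed corners.*

*Proof.* Choose a lattice point on each ray of the $j$-th corner. This gives a path of two edges that joins lattice points and turns left. Some element of $\mathrm{SL}_2(\mathbb Z)$ moves both edge directions into the closed first quadrant. Follow it by the matrix with columns $(1,2j)$ and $(1,2j+1)$. Both slopes now lie in $[2j,2j+1]$.

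Concatenate these paths for $j=1,\dots,60$ using lattice translations. The slopes increase, so the chord joining the two ends closes up a convex polygon. ∎

**Lemma 6.3.** *The polygon $P$ is pseudo-integral.*

*Proof.* Apply Brion's theorem to $tP$, and take constant terms in the Laurent expansion along a generic line through the origin. Lattice vertices contribute polynomials in $t$. In the coordinates $(X,Y)$, the generating function of $tC_{a,k}$ is
$$\frac{e^{tkz_1}}{11}\sum_{\zeta^{11}=1}\frac{\zeta^{tk}}{(1-\zeta e^{z_1})(1-\zeta^ae^{z_2})}.$$
The term $\zeta=1$ contributes a polynomial in $t$. The other terms are regular at the origin.

For $\zeta\ne1$, the sum $\varepsilon(t)=\sum_{k=1}^{10}\zeta^{tk}$ is $10$ if $11\mid t$ and $-1$ otherwise, independently of $\zeta$. So $L_P(t)$ differs from a polynomial by
$$\frac{\varepsilon(t)}{11}\,(5D_3+D_1),\qquad\text{where}\qquad D_a=\sum_{\zeta\ne1}\frac1{(1-\zeta)(1-\zeta^a)} .$$
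From $1/(1-\zeta)=-\frac1{11}\sum_{l=1}^{10}l\zeta^l$ we get
$$D_a=\frac1{11}\sum_{l=1}^{10}l\cdot(-al\bmod11)-25 .$$
The sum over $l$ is $220$ for $a=1$ and $286$ for $a=3$. Hence $D_1=-5$ and $D_3=1$, so $5D_3+D_1=0$. ∎

**Lemma 6.4.** $I(P)=50$.

*Proof.* Subdivide the quadrant by vectors $f_j=(X_j,Y_j)$, with consecutive vectors forming positive bases of $\Lambda_a$. Then $11(k,0)=k(Y_{j+1}f_j-Y_jf_{j+1})$. So the value of $C_{a,k}$ is $\sum_j\chi(-Y_j/Y_{j+1})$, independently of $k$.

For $a=3$ we use the vectors
$$(11,0),\ (8,1),\ (5,2),\ (2,3),\ (1,7),\ (0,11).$$
The value is $\chi(0)+\chi(5)+\chi(3)+\chi(9)+\chi(\infty)=1$.

For $a=1$ we use $f_j=(11-j,j)$ with $0\le j\le11$. The ratios $-j/(j+1)$ run through $\mathbb P^1(\mathbb F_{11})\setminus\{-1\}$, so the value is $0$.

The list contains fifty corners with $a=3$, and the lemma follows. ∎

*Proof of Theorem 2.5.* Suppose the polygon $P$ of Lemma 6.2 were equidecomposable with a finite disjoint union of relatively open lattice simplices. The two-dimensional pieces dissect $P$, and their images have the same boundary chain as a union of lattice triangles. Proposition 6.1 then gives $I(P)=0$, contrary to Lemma 6.4. By Lemma 6.3, $P$ is pseudo-integral. ∎

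Theorem 1.2 follows.
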